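\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{rems}{Remarks}
\newenvironment{remarks}{\begin{rems}\begin{enumerate}}{\end{enumerate}\end{rems}}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}
\newcommand{\X}{{\cal X}}
\newcommand{\Tub}{({\rm T}_{\rm ub})}
\newcommand{\Tst}{({\rm T}^\ast)}

\title{Property (T) for uniformly bounded representations \\
does not imply property $\Tst$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A discrete group $G$ has property $\Tst$ of Haagerup, Knudby, and de Laat if the
invariant mean on its Herz--Schur multipliers is weak$^\ast$ continuous. This
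implies property $\Tub$, the analogue of Kazhdan's property for all uniformly
bounded representations on Hilbert spaces, and Vergara asked whether the converse
holds. We show that it does not: there is a finitely generated group with
property $\Tub$ on which the constant function $1$ is the pointwise limit of a
bounded sequence of Herz--Schur multipliers of mean zero. The multipliers are
obtained from a general theorem on graphical presentations whose links have large
girth.
\end{abstract}

\section*{Introduction}

Let $G$ be a discrete group, and let $\mathfrak m$ be the unique invariant mean on
its weakly almost periodic functions. In \cite{HKL}, U.~Haagerup, S.~Knudby, and
T.~de Laat observed that $G$ has Kazhdan's property (T) precisely when
$\mathfrak m$ is weak$^\ast$ continuous on the Fourier--Stieltjes algebra $B(G)$.
They then defined \emph{property $\Tst$} by asking for weak$^\ast$ continuity on
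the larger algebra $M_0A(G)$ of Herz--Schur multipliers. The definition makes
sense for locally compact groups, and it was used in \cite{HKL} to determine the
connected Lie groups with the approximation property.

Between $B(G)$ and $M_0A(G)$ lie the spaces $B_c(G)$ of coefficient functions of
Hilbert space representations $\pi$ with $\sup_g \|\pi(g)\| \leq c$. The group has
\emph{property $({\rm T})_c$} if each such representation with almost invariant
vectors has a non-zero invariant vector, and \emph{property $\Tub$} if this is so
for all $c \geq 1$. Rigidity of this kind was studied in \cite{BFGM}. In
\cite[Theorem 1.1]{Ver}, I.~Vergara proved that $({\rm T})_c$ is equivalent to the
weak$^\ast$ continuity of $\mathfrak m$ on $B_c(G)$. Consequently,
\[
  \Tst \quad\Longrightarrow\quad \Tub \quad\Longrightarrow\quad ({\rm T}).
\]
He asked whether the first implication can be reversed
(\cite[Question 1]{Ver}). The question is recorded as open in the recent paper
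\cite{DV}, which develops the relative version of $\Tub$.

In this paper, we answer it in the negative (Theorem \ref{main}).

It is known that a Herz--Schur multiplier need not be a coefficient function of a
uniformly bounded representation (see \cite{Pis}). Our task is to turn a
difference of this kind into relations in a group. We use pairs of finite sets
whose averages are extremely close in every uniformly bounded representation,
although a multiplier of moderate norm separates them. Along a long chain of such
pairs, the length of a generator drops from $2$ to $1$, while the operator
attached to it hardly changes. In this way, a random walk with arbitrarily many
steps becomes indistinguishable, for representations, from a word of bounded
length. This forces $\Tub$. The multipliers, on the other hand, still detect
length.

We first prove, for a class of weighted graphical presentations, that the kernels
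$r^{d(x,y)}$ with $r$ near $1$ are uniformly bounded Schur multipliers. The
telescoping argument goes back to the case of trees (\cite{BP}) and to N.~Ozawa's
theorem on hyperbolic graphs of bounded degree (\cite{Oza}). Our graphs are not
locally finite, and they contain arbitrarily good expanders.

Secondly, we write down a presentation in this class whose group has $\Tub$. The
idea of obtaining rigidity by comparing long random walks with short words is
M.~Gromov's (\cite{Gro}). An auxiliary group is obtained by the spectral method of
\cite{Zuk} and \cite{LS}, as a common quotient in the spirit of \cite{MO}.

\section{Schur multipliers from graphical presentations}

Throughout this section, $V$ is a group, $\X$ is a set of \emph{letters}, $F(\X)$
is the free group on $\X$, and $\X^\pm = \X \cup \X^{-1}$.

\begin{definition}
A \emph{model} is a connected simple graph $M$ with at least three vertices,
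together with the following data. Each directed edge has a label
$\tau s \tau' \in V \ast F(\X)$, where $\tau,\tau' \in V$ and $s \in \X^\pm$, and
opposite edges have inverse labels. A group $H_M$ acts on $M$, preserving labels
and freely on the vertices.

Given a family of models in which every letter occurs, let $G$ be the quotient of
$V \ast F(\X)$ by the labels of all closed paths. The \emph{link} $L$ is the
following bipartite multigraph. Its nodes are the \emph{darts}
$(\gamma,s) \in V \times \X^\pm$ and the \emph{corners} $(\gamma,[c])$, where
$\gamma \in V$ and $[c]$ is the $H_M$-orbit of a vertex $c$ of a model $M$. For
each edge leaving $c$, with label $\tau s \tau'$, the corner $(\gamma,[c])$ is
joined to the dart $(\gamma\tau,s)$.
\end{definition}

\begin{example}
The \emph{triangle} $s_1\tau_1s_2\tau_2s_3\tau_3$ is the $3$-cycle with labels
$s_i\tau_i$ and trivial $H_M$. Its corners join the darts $(\gamma,s_i^{-1})$ and
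$(\gamma\tau_i,s_{i+1})$, with indices modulo $3$. We call $\tau_i$ the
\emph{voltage} of such a corner.
\end{example}

A \emph{cell} is a map $j \!: M \to G$, taken modulo $H_M$, such that
$j(c') = j(c)\ell$ whenever there is an edge from $c$ to $c'$ with label $\ell$.
We also view a cell as a subset of $Z := G/V$. The group $G$ permutes the cells by
left multiplication. We write $o$ for the point $V$ of $Z$.

\subsection{The layers of $Z$}

The following proposition is proved by developing $Z$ one layer at a time, as is
customary in combinatorial non-positive curvature (compare \cite{JS}).

\begin{proposition} \label{layers}
Suppose that $L$ has girth at least $2q$, where $q \geq 6$. Then $V$ embeds into
$G$, each cell is injective as a map into $Z$, and the darts and cells at any point
form a copy of $L$. Moreover, there is a \emph{level} function
$|\cdot| \!: Z \to \{0,1,2,\ldots\}$, vanishing only at $o$, with these properties.
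\begin{items}
\item Each cell lies in two consecutive levels. Its part on the lower level, the
\emph{base}, has one point or two; the cell is called \emph{single} or
\emph{double} accordingly. A two-point base is an edge of the cell, and it is also
an edge, with the same letter, of a cell whose base is one level lower.
\item Call a cell \emph{lower} for $w$ if it contains $w$ outside its base, and
call its base points \emph{parents} of $w$. Each $w \neq o$ either has one parent,
or has exactly one double lower cell, whose base is the set of parents of $w$. In
the second case, we call $w$ \emph{double}.
\item At most one dart leads from $w$ to a given parent $v$. If two lower cells of
$w$ contain $v$, then both contain this dart.
\item Let $a_0,\ldots,a_k$, with $k \geq 1$, be points on one level. Suppose that
$a_{i-1} \neq a_i$ have a common single lower cell $C_i$ for each $i$, and that
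$C_i \neq C_{i+1}$. If $a_0$ and $a_k$ are double, then $k \geq q-5$.
\end{items}
\end{proposition}

\begin{proof}
We build an increasing sequence of sets $\Omega_n$. Each has a free right
$V$-action, whose orbits we call points, a partial injection
$\omega \mapsto \omega s$ for each letter $s$, and a family of cells
$j \!: M \to \Omega_n$ compatible with the labels. Having chosen $\omega$ in a
point $v$, we say that the dart $(\gamma,s)$ is \emph{present} at $v$ if
$\omega\gamma s$ is defined. The corner $(\gamma,[c])$ is present if a cell of the
family sends $c$ to $\omega\gamma$; all darts adjacent to it are then present.

The following will hold. The points of $\Omega_n$ have levels $0,\ldots,n$. Each
cell is injective on points, and no corner is realized twice. Below level $n$,
everything is present. At a point of level $n \geq 1$, the present nodes form a
connected subgraph of $L$ of diameter at most $6$, and a present dart adjacent to
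an absent corner leads to another point of level $n$. We start from the single
point $\Omega_0 = V$, at which nothing is present.

Let $v$ have level $n$. An absent corner at $v$ is adjacent to at most one present
dart, since otherwise $L$ would have a cycle of length at most $8$. If it is
adjacent to none, attach a new copy of its model at $v$. If it is adjacent to a
present dart, leading to $v'$, then the corresponding edge of the model determines
a corner at $v'$, which is absent as well. In this case, attach one new copy of the
model along that edge, serving both corners. These are the new single and double
cells.

Next, let $e$ be an absent dart at $v$. Every corner adjacent to $e$ was absent,
and so gives a new cell with an edge that leaves $v$ along $e$. We identify all
these edges. To see what this does, form a graph whose nodes are the pairs $(v,e)$
and the pairs $(C,w)$, where $C$ is a new cell and $w$ is a new point of $C$. Join
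$(v,e)$ to $(C,w)$ if $vw$ is the edge of $C$ along $e$. A node $(C,w)$ has at most
two neighbours, and it has two only if $C$ is double. A node $(v,e)$ is adjacent to
at most one double cell, since otherwise $L$ would have a cycle of length at most
$10$. Thus each component is a single node $(C,w)$, or a star centred at some
$(v,e)$, or two such stars sharing a node $(C,w)$ with $C$ double. It contains at
most one point of each cell. As the component is a tree, the copies of $V$ over its
points are identified consistently. It becomes one point $w$ of level $n+1$.

For each $(v,e)$ in the component, the new cells realize every corner adjacent to
the reversed dart at $w$, each exactly once. By the girth assumption, no further
corners or darts at $w$ coincide. Hence the nodes present at $w$ form a tree of
diameter at most $6$, and the present darts other than the reversed ones lead to
points of level $n+1$. This completes the induction and establishes (i), (ii), and
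(iii).

On $\Omega := \bigcup_n \Omega_n$, every letter acts bijectively and every corner
is present. So $G$ acts on $\Omega$, and it does so transitively. The map
$\Omega_0 = V \to G$ extends at each stage to an equivariant map into $G$: on a new
cell it is given by the labels of paths, and all identifications are made along
equal darts. Therefore $\Omega = G$.

For (iv), we may pass to a subsequence of consecutive points and suppose that
$a_1,\ldots,a_{k-1}$ are not double. Then all $C_i$ have the same base $\{v\}$. The
double lower cells $C$ of $a_0$ and $C'$ of $a_k$ contain $v$; let $e$ and $e'$ be
the darts at $v$ along their bases. By (iii),
\[
  e,\ C,\ a_0,\ C_1,\ \ldots,\ C_k,\ a_k,\ C',\ e'
\]
describes a non-backtracking walk of length $2k+4$ in the link at $v$. Its interior
nodes were absent in $\Omega_{|v|}$, whereas $e$ and $e'$ were joined by a present
path of length at most $6$. Hence $2k+10 \geq 2q$.
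\end{proof}

A \emph{step} is a pair of distinct points in a common cell. A \emph{run} is a
sequence of consecutive steps within one level. By Proposition \ref{layers}(i),
each step of a run lies in a common lower cell of its two points.

\begin{lemma} \label{parents}
Under the hypothesis of Proposition \ref{layers}, let $N$ be a set on a level
$m \geq 1$, any two points of which are joined within $N$ by a run of fewer than
$q-5$ steps. Then the double points in $N$ all have the same double lower cell, and
the parents of the points of $N$ form a single point or the base of that cell.
\end{lemma}

\begin{proof}
A shortest run between points with different double lower cells satisfies the
hypotheses of Proposition \ref{layers}(iv). This gives the first claim. If one end
of a step in a run is not double, then its only parent is also a parent of the
other end. This gives the second.
\end{proof}

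\begin{lemma} \label{short}
Under the hypothesis of Proposition \ref{layers}, suppose that all models are
triangles, and that none of them has two edges with letters from $A^\pm$, where
$A \subset \X$. Then every non-trivial reduced word in $V \ast F(A)$ with at most
$q-5$ letters from $A^\pm$ is non-trivial in $G$.
\end{lemma}

\begin{proof}
Otherwise, the word contains a letter and describes a non-backtracking path of
edges from $o$ to $o$. No two consecutive edges of it lie in one cell. Choose a
subpath $u,a_0,\ldots,a_k,u'$ with all $a_i$ on the highest level reached and with
$u,u'$ one level lower. If $k=0$, then $u \neq u'$ by Proposition
\ref{layers}(iii), and both edges lie in the double lower cell of $a_0$, which is
impossible.

So $k \geq 1$. The edge $a_{i-1}a_i$ lies in a lower cell $C_i$, which is single
because a double triangle has only one upper point, and $C_i \neq C_{i+1}$. If
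$a_0$ were not double, $C_1$ would also contain the edge $ua_0$. Thus $a_0$ is
double, and so is $a_k$. Proposition \ref{layers}(iv) gives $k \geq q-5$, a
contradiction.
\end{proof}

\subsection{Radial kernels}

For a kernel $u$ on a set, the \emph{Schur norm} $\|u\|_S$ is the infimum of
$\sup_x\|\xi_x\| \sup_y\|\eta_y\|$ over all factorizations
$u(x,y) = \langle \xi_x,\eta_y \rangle$ in a Hilbert space. The space $M_0A(G)$
consists of the functions $\phi$ for which the kernel $\phi(g^{-1}h)$ has finite
Schur norm, and it carries that norm.

We use a few standard facts. The Schur norm is submultiplicative. It does not
increase when $u(x,y)$ is replaced by $u(\alpha(x),\beta(y))$. The norm of a block
diagonal kernel is the supremum of the norms of its blocks; in particular, the
indicator of $\{\alpha(x) = \beta(y)\}$ has norm at most $1$. The indicator of
$\{i \leq j\}$ on $\{1,\ldots,N\}$ has norm $O(\log 2N)$, as one sees by
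considering the first binary digit in which $i$ and $j$ differ. Finally, for real
functions $a_m$, taking direct sums of factorizations gives
\begin{equation} \label{sum}
  \Big\| \sum_m a_m(x)a_m(y)u_m(x,y) \Big\|_S
  \leq \Big( \sup_x \sum_m a_m(x)^2 \Big) \sup_m \|u_m\|_S .
\end{equation}

\begin{definition} \label{adm}
A \emph{weighting} assigns to each model $M$ a symmetric, $H_M$-invariant function
$\delta$ on pairs of distinct vertices, with values in $[1,2]$, such that the
weight of an edge depends only on its letter. We set $\delta(c,c) := 0$. A vertex
of a triangle is \emph{flat} if the two edges at it have weight $1$ and the third
edge has weight $2$. The weighting is \emph{admissible} if:
\begin{items}
\item $L$ becomes a forest when the corners at flat vertices are deleted;
\item for each model that is not a triangle, there are an integer $n \geq 1$,
constants $c_0$ and $0 \leq \eta \leq 2^{-n^2}$, and a $\{0,\pm1\}$-valued kernel
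$f$ with $\|f\|_S \leq 2^{4n}$, such that $\delta = c_0 + \eta f$ off the diagonal.
\end{items}
\end{definition}

A weighting gives each step in a cell $C$ a weight $\delta_C$. The infimum of the
total weights of paths of steps is a $G$-invariant metric $d$ on $Z$.

\begin{theorem} \label{radial}
Suppose that $L$ has girth at least $40$ and that the weighting is admissible. Then
\[
  \sup_{1/2 \leq r < 1} \big\| r^{d(x,y)} \big\|_S < \infty .
\]
\end{theorem}

The proof expresses $d$ locally as a minimum of boundedly many simple kernels. The
next lemma deals with such minima. Call a real kernel $u$ \emph{$K$-tame} if, for
every $j \geq 1$, its domain can be partitioned into at most $K$ parts such that:
\begin{itemize}
\item the indicator of each part has Schur norm at most $2^{K\sqrt{j}}$;
\item on each part, $|u(x,y) - \alpha(x) - \beta(y)| \leq 2^{-j}$ for some
functions $\alpha,\beta$ with values in $[-K,K]$.
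\end{itemize}

\begin{lemma} \label{tame}
The minimum $u$ of at most $K$ kernels $u_i$, each of them $K$-tame, has Schur norm
bounded in terms of $K$ alone.
\end{lemma}

\begin{proof}
All implicit constants depend only on $K$. Fix $j \geq 1$. Rounding the functions
$\alpha$ and $\beta$ to $2^{-j}\mathbb Z$, we get kernels $u_i^{(j)}$ within
$3 \cdot 2^{-j}$ of $u_i$. Pass to the common refinement of the partitions. On each
part, the condition $u_i^{(j)} \leq u_{i'}^{(j)}$ compares an integer function of
$x$ with an integer function of $y$, both of size $O(2^j)$. It is therefore given
by an indicator of norm $O(j)$. Refine by all these conditions. We obtain $O(1)$
parts, with indicators of norm $2^{O(\sqrt j)}$, on each of which
$u^{(j)} := \min_i u_i^{(j)}$ has the form $\alpha(x) + \beta(y)$.

Put $u^{(0)} := 0$. On each part of the common refinement for $j$ and $j-1$, the
kernel $u^{(j)} - u^{(j-1)}$ again has the form $\alpha(x) + \beta(y)$, and its
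values are $l\,2^{-j}$ with integers $l = O(1)$. The indicator of
$\{\alpha(x) = l\,2^{-j} - \beta(y)\}$ has norm at most $1$. Hence
$\|u^{(j)} - u^{(j-1)}\|_S \leq 2^{-j + O(\sqrt j)}$, and we can sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
We apply Proposition \ref{layers} and Lemma \ref{parents} with $q = 20$.

For $x \in Z$, let $\sigma_{|x|}(x) := \{x\}$. For $1 \leq m \leq |x|$, let
$\sigma_{m-1}(x)$ be the set of parents of all points that can be reached from
$\sigma_m(x)$ by a run of at most $6$ steps. Since $13 < q-5$, Lemma \ref{parents}
shows inductively that each $\sigma_m(x)$ is a single point or the base of a double
cell.

Call a cell \emph{flat} if it is a single triangle whose base is a flat vertex. Let
${\cal F}_m$ be the incidence graph between the non-double points of level $m$ and
their lower cells that are not flat. All cells in a component of ${\cal F}_m$ have
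the same base. By Proposition \ref{layers}(iii), a cycle in ${\cal F}_m$ would give
a cycle in $L$ that avoids the corners at flat vertices. So ${\cal F}_m$ is a
forest. Choose a root in each component.

To each point $a$ of level $m \geq 1$ we attach at most $15$ \emph{ports}. These
are pairs $(C,a')$, where $C$ is either $\{a'\}$ or a lower cell of $a'$.
\begin{itemize}
\item If $a$ is double, with double lower cell $C$, its ports are $(\{a\},a)$ and
$(C,a)$.
\item If $a$ is not double, consider the first seven points $a'$ on the path from
$a$ to the root in ${\cal F}_m$, starting with $a$ itself (all of them, if there
are fewer). For each, take $(\{a'\},a')$ and, if a cell $C$ follows $a'$ on this
path, also $(C,a')$.
\item If $a$ is not double and some run of at most $6$ steps from $a$ meets a
double point, take also $(C,a^\ast)$. Here $a^\ast$ is the first double point on
the run and $C$ is its double lower cell.
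\end{itemize}
The point $a^\ast$ does not depend on the run: two different ones would be joined
by a run of at most $12$ steps in single cells, and a shortest such run would
contradict Proposition \ref{layers}(iv). The only port of $o$ is $(\{o\},o)$. Let
${\cal P}_m(x)$ be the set of ports of the points of $\sigma_m(x)$. It has at most
$30$ elements. Put ${\cal P}_m(x) := \emptyset$ for $m > |x|$, and define
\[
  E_m(x,y) := \min \{ d(x,a) + \delta_C(a,b) + d(b,y) :
  (C,a) \in {\cal P}_m(x), \ (C,b) \in {\cal P}_m(y) \},
\]
with $\min\emptyset = \infty$. Clearly, $E_m \geq d$. If $m \geq 1$ and
$E_m(x,y) < \infty$, then $a$ and $b$ have a common parent, which belongs to
$\sigma_{m-1}(x) \cap \sigma_{m-1}(y)$. Hence $E_m(x,y)$ is finite exactly for $m$
in an interval $0 \leq m \leq n(x,y)$. Set
$F_m := \min\{ E_j : \max(0,m-3) \leq j \leq m \}$. We claim that
\begin{equation} \label{dist}
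  d(x,y) = F_{n}(x,y), \qquad\text{where } n = n(x,y).
\end{equation}

Take any path from $x$ to $y$. Among the paths of no greater weight, choose one
with the fewest steps. Since all weights lie in $[1,2]$, no two consecutive steps
of it lie in one cell. By Lemma \ref{parents}, a run of $7$ steps can be replaced
by at most $3$ steps through the parents, of weight at most $6$. So all runs have
at most $6$ steps. By the same lemma, a step up, followed by a possibly empty run
and a step down, can be replaced by at most one step. So this does not occur
either. The path therefore descends to some level $m$, follows a possibly empty run
there, and ascends. It enters each level $j$ on the way down at a point of
$\sigma_j(x)$, and it leaves each level $j$ on the way up from a point of
$\sigma_j(y)$.

Suppose first that $m \leq n-3$. The path passes through points
$a \in \sigma_{n-1}(x)$ and $b \in \sigma_{n-1}(y)$, and its weight between them is
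at least $4$. There is a point $w \in \sigma_{n-1}(x) \cap \sigma_{n-1}(y)$, and it
is within distance $2$ of both $a$ and $b$. So the weight of the path is at least
$d(x,w) + d(w,y) \geq E_{n-1}(x,y)$.

Now let $m \geq n-2$. It suffices to show that the weight is at least $E_m(x,y)$ or
at least $E_{m-1}(x,y)$. This is clear if the lowest run is empty. Otherwise, there
are three cases.
\begin{itemize}
\item The run has a step in a flat cell, with base $\{v\}$. This step has the same
weight as the detour through $v$, and
$v \in \sigma_{m-1}(x) \cap \sigma_{m-1}(y)$. So the weight is at least
$E_{m-1}(x,y)$.
\item The run contains a double point. The first and the last such points, $a$ and
$b$, have the same double lower cell $C$, and the part of the run between them has
weight at least $\delta_C(a,b)$. (If this part is one step, the step lies in $C$ by
Proposition \ref{layers}(iv).) Since $(C,a) \in {\cal P}_m(x)$ and
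$(C,b) \in {\cal P}_m(y)$, the weight is at least $E_m(x,y)$.
\item Neither of these occurs. Then the run is a non-backtracking path in
${\cal F}_m$. Its node closest to the root, be it a point or a cell, provides
matching ports, and again the weight is at least $E_m(x,y)$.
\end{itemize}
This proves (\ref{dist}).

For $1 \leq m \leq |x|$, let $\rho_m(x) := d(x,\sigma_m(x))$, so that
$\rho_m(x) \geq |x| - m$. If $m-4 \leq j \leq m$ and $(C,a) \in {\cal P}_j(x)$,
then $a$ is at most $39$ steps from each point of $\sigma_m(x)$. Thus
$|d(x,a) - \rho_m(x)| \leq 78$. Enumerate each ${\cal P}_j(x)$. For such a $j$ and
for $i,i' \leq 30$, define a kernel on $\{x : |x| \geq m\}$ by
\[
  u_{j,i,i'}(x,y) := \big(d(x,a) - \rho_m(x)\big) + \delta_C(a,b)
  + \big(d(b,y) - \rho_m(y)\big)
\]
if the $i$-th port in ${\cal P}_j(x)$ is $(C,a)$ and the $i'$-th port in
${\cal P}_j(y)$ is $(C,b)$ with the same $C$, and by $u_{j,i,i'}(x,y) := 1000$
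otherwise.

These kernels are $K$-tame for an absolute constant $K$. Indeed, let an accuracy
$2^{-l}$ be given. First split the domain according to whether the two ports exist
and have the same $C$, and whether $a = b$. Where $C$ is a triangle, split
according to the positions of $a$ and $b$ in it; then $\delta_C(a,b)$ is a function
of $x$. Where $C$ is another cell, with parameter $n$ as in Definition
\ref{adm}(ii), there are two possibilities. If $n^2 > l$, then $\delta_C(a,b)$ is
within $2^{-l}$ of $c_0$, which is a function of $x$. If $n^2 \leq l$, split
according to the value of $f(a,b)$, after which $\delta_C(a,b)$ is a function of
$x$. The indicators $(f^2 \pm f)/2$ have norm at most $2^{8n} \leq 2^{8\sqrt l}$,
and different cells give different diagonal blocks.

By Lemma \ref{tame}, there are thus kernels $u_m$ and $u_m'$ with uniformly bounded
Schur norms such that, wherever $m \leq n(x,y)$,
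\[
  F_m(x,y) = \rho_m(x) + \rho_m(y) + u_m(x,y), \qquad
  F_{m-1}(x,y) = \rho_m(x) + \rho_m(y) + u_m'(x,y).
\]
The indicator $\chi_m$ of $\{m \leq n(x,y)\}$ is a Boolean combination of at most
$900$ equality kernels, so its norm is bounded too. With the convention that
$r^{\rho_m(x)} = 0$ for $m > |x|$, it follows from (\ref{dist}) that
\[
  r^{d(x,y)} = r^{d(x,o)}r^{d(o,y)} + \sum_{m \geq 1}
  r^{\rho_m(x)} r^{\rho_m(y)} \chi_m(x,y)
  \big( r^{u_m(x,y)} - r^{u_m'(x,y)} \big).
\]
The exponential series shows that $\|r^{u_m} - r^{u_m'}\|_S = O(1-r)$ uniformly in
$m$. Since $\sum_m r^{2\rho_m(x)} \leq (1-r^2)^{-1}$, the theorem follows from
(\ref{sum}).
\end{proof}

\section{Applications to property $\Tub$}

We can now state our main result.

\begin{theorem} \label{main}
There is a finitely generated group $G$ with the following properties:
\begin{items}
\item $G$ has property $\Tub$;
\item there is a bounded family $(\phi_r)_{1/2 \leq r < 1}$ in $M_0A(G)$ such that
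${\mathfrak m}(\phi_r) = 0$ for all $r$ and $\phi_r \to 1$ pointwise as $r \to 1$.
\end{items}
In particular, $G$ does not have property $\Tst$.
\end{theorem}

The last assertion follows from (ii), because the weak$^\ast$ topology agrees with
pointwise convergence on bounded subsets of $M_0A(G)$.

Let $\pi$ be a uniformly bounded representation of a group on a Hilbert space with
norm $|\cdot|$. We write $\kappa := \sup_g\|\pi(g)\|$. For a finite subset $E$ of
the group, $M_E$ denotes the average of $\pi(g)$ over $g \in E$. Applying
$\mathfrak m$ to the coefficient functions of $\pi$ gives a projection $P$ onto the
invariant vectors, with $P\pi(g) = \pi(g)P = P$ (see \cite[\S 3]{DV}). Each vector
$P\xi$ lies in the closed convex hull of the orbit of $\xi$. So $\|P\| \leq \kappa$,
and $P$ is contractive for every equivalent invariant norm.

\subsection{The vertex group}

The group $G$ will be given by a graphical presentation over the following group.

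\begin{proposition} \label{vertex}
There are a finitely generated group $\Gamma$, a subgroup $\Phi$ that is free of
infinite rank, and disjoint finite subsets $A_1,A_2,\ldots$ of $\Gamma$, with union
$A$, such that:
\begin{items}
\item no non-trivial reduced word in $\Phi \ast F(A)$ with at most $25$ letters
from $A^\pm$ is trivial in $\Gamma$;
\item $\|M_{A_\nu} - P\| \to 0$ for each uniformly bounded representation of
$\Gamma$.
\end{items}
\end{proposition}

\begin{proof}
Fix $\nu$. Let $p$ be a large prime, let $Q := SL_2({\mathbb F}_p)$ and
$D := \lceil \log^2 p \rceil$, and choose
$\sigma_1,\tau_1,\ldots,\sigma_D,\tau_D \in Q$ independently and uniformly. Take
three sets of letters $A_\nu,B_\nu,C_\nu$, each indexed by $Q$, and consider the
triples
\[
  (a,b,c) = (a_k,b_{k\sigma_i},c_{k\tau_i}) \qquad (k \in Q, \ 1 \leq i \leq D).
\]
Any two of the three coordinates define a $D$-regular bipartite graph, given by $D$
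independent uniform elements of $Q$. As in \cite{AR}, its averaging operator has
norm at most $\epsilon := 1/(\nu+1)$ on the functions of mean zero, with
probability tending to $1$ as $p \to \infty$. Indeed, by the matrix Bernstein
inequality (\cite{Tro}), this fails with probability at most
$2|Q|e^{-D\epsilon^2/4}$.

The three graphs also have girth at least $30$ with probability tending to $1$
(compare \cite{GHSSV}). For a non-trivial word of length less than $60$ is not a
law in $SL_2({\mathbb Z})$. By the Schwartz--Zippel lemma, it thus takes the value
$1$ in $Q$ with probability $O(1/p)$, and there are only $O(D^{60})$ such words in
the $\sigma_i$ and $\tau_i$. Fix a choice with both properties. If $p$ is large,
we can also choose six letters $c_\gamma,c_\gamma' \in C_\nu$, for
$\gamma \in \{1,\alpha,\beta\}$, that are pairwise at distance at least $30$ in
both graphs containing $C_\nu$. Here $\alpha,\beta$ are the generators of a free
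group $V$ of rank two.

Choose $t_1,t_2,\ldots \in V$ so that no non-trivial reduced word of length at most
$30$ in $\alpha,\beta,t_1,t_2,\ldots$ is trivial. This can be done inductively,
since for any finite set of non-trivial elements of $V \ast {\mathbb Z}$ there is a
retraction onto $V$ that kills none of them (\cite{Bau}). Let $\X$ consist of all
the letters above, for all $\nu$, and one more letter $y$. Define $\Gamma$ over $V$
by the following triangles:
\begin{itemize}
\item $abc$, for each of the triples above;
\item $y\,\gamma\,(c_\gamma')^{-1}c_\gamma$, for each $\nu$ and each
$\gamma \in \{1,\alpha,\beta\}$;
\item $s\,t\,y\,t'\,y\,t''$, for each letter $s \neq y$, where $t,t',t''$ are
among the $t_i$ and no $t_i$ is used twice.
\end{itemize}
The last relations show that $y,\alpha,\beta$ generate $\Gamma$. By the second
ones, so do the elements $c^{-1}c'$ with $c,c' \in C_\nu$, for each fixed $\nu$.

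View the corners as edges of a graph on $\X^\pm$. The corners of the first two
kinds of triangles form a subgraph of girth at least $30$, by the choice of the
letters $c_\gamma,c_\gamma'$. A non-backtracking closed walk of length less than
$30$ therefore uses a corner of the third kind, and the $t_i$ along it form a
non-empty reduced word. So the product of its voltages is not $1$. Hence the link
has girth at least $60$. No triangle has two edges with letters in $A^\pm$. By
Lemma \ref{short}, (i) holds for any free subgroup $\Phi \subset V$ of infinite
rank.

For (ii), fix $\pi$ and $\nu$, and drop the index $\nu$. For a finite set $E$ and a
vector $v$, let $\Delta_E(v)$ be the root mean square of $|\pi(g)v - M_Ev|$ over
$g \in E$. Put
\[
  D_A := \Delta_A + \Delta_{B^{-1}}, \qquad
  D_B := \Delta_B + \Delta_{C^{-1}}, \qquad
  D_C := \Delta_C + \Delta_{A^{-1}}.
\]
Given $v$, let $u := M_Av$ and $u' := M_{B^{-1}}v$. Average the identity
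$\pi(c)\pi(a)v = \pi(b^{-1})v$ over the triples containing a given $c$. The
spectral bounds, which also hold for Hilbert space valued functions, show that
$|\pi(c)u - u'|$ has root mean square at most $\kappa\epsilon D_A(v)$. In
particular, $\Delta_C(u) \leq \kappa\epsilon D_A(v)$.

Since $a^{-1} = bc$, the root mean square of $|\pi(a^{-1})u - \pi(b)u'|$ over all
triples is at most $\kappa^2\epsilon D_A(v)$. By the spectral bound for the graph
between $A$ and $B$, it is at least $(1-\epsilon^2)^{1/2}\Delta_{A^{-1}}(u)$. With
$\theta := 3\kappa^2\epsilon$, we obtain the first of the inequalities
\[
  D_C(M_Av) \leq \theta D_A(v), \qquad
  D_B(M_Cv) \leq \theta D_C(v), \qquad
  D_A(M_Bv) \leq \theta D_B(v),
\]
and the other two follow by cyclic symmetry.

Let $\nu$ be so large that $\theta \leq \frac12$, and let $S := M_AM_BM_C$. For any
vector $u$, we have $D_C(Su) \leq \theta^3D_C(u)$. Replacing the factors in
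$u = \pi(a)\pi(b)\pi(c)u$ by their averages one at a time, we also get
$|Su - u| \leq 3\kappa D_C(u)$. So $S^ju$ converges to a vector $u_\infty$ with
$|u_\infty - u| \leq 6\kappa D_C(u)$ and $\Delta_C(u_\infty) = 0$. This vector is
fixed by all $c^{-1}c'$, and hence by $\Gamma$. For $u = M_Av$, we have
$D_C(u) \leq 2\kappa\theta|v|$, and thus
\[
  |M_Av - Pv| = |(1-P)(u - u_\infty)| \leq 12\kappa^2(1+\kappa)\theta|v|.
\]
As $\theta \to 0$ for $\nu \to \infty$, this proves (ii).
\end{proof}

\subsection{The counterexample}

The next lemma provides the pairs of sets that multipliers separate and
representations do not.

\begin{lemma} \label{signs}
For each $n \geq 1$, there are a group $H_n$ and a finite generating set
$\Lambda_n$ with $\Lambda_n \cap \Lambda_n^{-1} = \emptyset$, partitioned into
non-empty sets $\Lambda_n^+$ and $\Lambda_n^-$, such that:
\begin{items}
\item the function $f_n$ that equals $\pm1$ on
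$\Lambda_n^\pm \cup (\Lambda_n^\pm)^{-1}$ and $0$ elsewhere has norm at most
$2^{4n}$ in $M_0A(H_n)$;
\item $\|M_{\Lambda_n^+} - M_{\Lambda_n^-}\| \leq 8\kappa^{4n+1}2^{-2n^2}$ for
every uniformly bounded representation of $H_n$.
\end{items}
\end{lemma}

\begin{proof}
Let $K := {\mathbb F}_2^n \times {\mathbb F}_2^n$ and
$\chi(\xi,\eta) := (-1)^{\xi\cdot\eta}$. All Fourier coefficients of $\chi$ have
modulus $2^{-n}$, so that $\|\chi\|_{B(K)} = 2^n$. Put $k := 2n$. In the free
product of $K$ with an infinite cyclic group $\langle b \rangle$, let
\[
  \Lambda_n := \{ \gamma_1b\gamma_2b\cdots\gamma_kb : \gamma_i \in K \},
  \qquad
  f(\gamma_1b\cdots\gamma_kb) := \chi(\gamma_1)\cdots\chi(\gamma_k),
\]
with $f := 0$ off $\Lambda_n$. Let $\Lambda_n^\pm := \{f = \pm1\}$, and let $H_n$
be the subgroup generated by $\Lambda_n$.

Consider the tree with vertices $hK$ and with a directed edge from $hK$ to $hbK$
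for each $h$, and give it a root. If $h^{-1}h' \in \Lambda_n$, the geodesic from
$hK$ to $h'K$ is a directed path of length $k$. It moves $i$ steps towards the root
and then $k-i$ steps away from it, for a unique $i$. Given $i$, the element $h$
alone determines $\gamma_1,\ldots,\gamma_i$ and $h_i := h\gamma_1b\cdots\gamma_ib$.
Likewise, $h'$ alone determines $\gamma_{i+2},\ldots,\gamma_k$ and the element
$h_i'$ with $h' = h_i'b\gamma_{i+2}b\cdots\gamma_kb$; for $i = k$, we take
$h_k' := h'$. Therefore
\[
  f(h^{-1}h') = \sum_{i=0}^k \varepsilon_i(h)\,\varepsilon_i'(h')\,
  \chi_i(h_i^{-1}h_i'),
\]
where $\varepsilon_i$ and $\varepsilon_i'$ take values in $\{0,\pm1\}$ and vanish
when $h_i$ or $h_i'$, respectively, does not exist. Here $\chi_i$ is $\chi$
extended by zero for $i < k$, and $\chi_k$ is the point mass at the identity. So
$f$ has norm at most $(k+1)2^n$, and $f_n$ has norm at most
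$2(2n+1)2^n \leq 2^{4n}$.

We have $\Lambda_n = K_0K_1\cdots K_{k-1}b^k$, where the groups
$K_i := b^iKb^{-i}$ and the element $b^k$ lie in $H_n$. Let $\mu$ be the uniform
probability measure on $\Lambda_n$. The restriction of $\pi$ to each $K_i$ is
similar to a unitary representation, with similarity constant at most $\kappa^2$.
Hence $\|\pi(f\mu)\| \leq \kappa(\kappa^22^{-n})^k$. The uniform probability
measure on $\Lambda_n^\pm$ is $(\mu \pm f\mu)/(1 \pm 2^{-nk})$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$, $\Phi$, and $A_\nu$ be as in Proposition \ref{vertex}. Call the
elements of a fixed basis of $\Phi$ \emph{tags}. For $1 \leq m \leq n$, choose
distinct integers $\nu(n,m) \geq n$, and put $N_n := 2^{n^2}$. Our letters are
\[
  x, \text{ of weight } 1, \qquad
  z_{n,m,i}, \text{ of weight } 2 - i/N_n
  \quad (1 \leq m \leq n, \ 0 \leq i \leq N_n).
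\]
Set $w_{n,1} := x$ and $w_{n,m+1} := z_{n,m,N_n}$. These letters have weight $1$.
Define $G$ over $V = \Gamma$ by the following models, in which every occurrence of
$t$, $t'$, $t''$, $t_\lambda$, or $t_\lambda'$ stands for a tag used nowhere else.
\begin{enumerate}[(a)]
\item For $1 \leq m \leq n$ and each $a \in A_{\nu(n,m)}$, take the triangle
$w_{n,m}\,a\,x\,t\,z_{n,m,0}^{-1}\,t'$. Its vertex with voltage $a$ is flat.
\item For $1 \leq m \leq n$ and $1 \leq i \leq N_n$, take the Cayley graph of $H_n$
with respect to $\Lambda_n$, with $H_n$ acting on the left. The edge from $h$ to
$h\lambda$ is labelled $t_\lambda z_{n,m,i-1}t_\lambda'$ if
$\lambda \in \Lambda_n^+$, and $t_\lambda z_{n,m,i}t_\lambda'$ if
$\lambda \in \Lambda_n^-$. For $h \neq h'$, the weight is
\[
  \delta(h,h') := 2 - \frac{2i-1}{2N_n} + \frac{f_n(h^{-1}h')}{2N_n}.
\]
On edges, this agrees with the weights of the letters.
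\item For each letter $s \neq x$, take the triangle $s\,t\,x\,t'\,x\,t''$.
\end{enumerate}
By (c), $G$ is generated by $\Gamma$ and $x$, so that it is finitely generated.

We first prove (ii). The link $L$ covers the graph $\Gamma \backslash L$, whose
edges carry voltages in $\Gamma$. The edges with voltage $1$ form a forest, because
each triangle corner meets exactly one of them and the other corners meet none. Up
to inversion, the remaining edges carry pairwise distinct tags or elements of $A$.
So the product of the voltages along a non-trivial non-backtracking closed walk is
a non-empty reduced word in $\Phi \ast F(A)$. By Proposition \ref{vertex}(i), this
word is non-trivial in $\Gamma$ if the walk has length less than $40$. It is also
non-trivial if the walk avoids the flat corners in (a), since it then lies in
$\Phi$. Thus $L$ has girth at least $40$, and Definition \ref{adm}(i) holds. Lemma
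\ref{signs}(i) gives Definition \ref{adm}(ii). By Theorem \ref{radial}, the
functions
\[
  \phi_r(g) := r^{d(o,go)} \qquad (g \in G)
\]
are bounded in $M_0A(G)$ for $\frac12 \leq r < 1$. Obviously, $\phi_r \to 1$
pointwise.

The graph $\Gamma \backslash L$ contains a cycle, so $L$ is not a tree of diameter
at most $6$. In the proof of Proposition \ref{layers}, there is thus an absent
corner at every stage, and $Z$ is unbounded. Given $N$ and $R$, we can therefore
choose $g_1,\ldots,g_N \in G$ with $d(g_io,g_jo) \geq 2R$ for $i \neq j$. Then
$\sum_i \phi_r(g_i^{-1}g) \leq 1 + Nr^R$ for all $g$. Hence
$0 \leq {\mathfrak m}(\phi_r) \leq 1/N + r^R$, and so ${\mathfrak m}(\phi_r) = 0$.

We turn to (i). Let $\pi$ be a uniformly bounded representation of $G$, and let $P$
be the projection associated with its restriction to $\Gamma$. For $g \in G$, write
$[g] := P\pi(g)P$. This operator depends only on the double coset
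$\Gamma g\Gamma$. Put $X := [x]$.

By (a), we have $[z_{n,m,0}] = P\pi(w_{n,m})\pi(a)\pi(x)P$ for every
$a \in A_{\nu(n,m)}$. Averaging over $a$ gives
\[
  \big\| [z_{n,m,0}] - [w_{n,m}]X \big\|
  \leq \kappa^4 \big\| M_{A_{\nu(n,m)}} - P \big\| .
\]
The labels of each model in (b) define a homomorphism $H_n \to G$. It maps
$\Lambda_n^+$ into $\Gamma z_{n,m,i-1}\Gamma$ and $\Lambda_n^-$ into
$\Gamma z_{n,m,i}\Gamma$. Applying Lemma \ref{signs}(ii) and summing over $i$, we
obtain
\[
  \big\| [z_{n,m,0}] - [w_{n,m+1}] \big\|
  \leq N_n \cdot 8\kappa^{4n+3}2^{-2n^2} = 8\kappa^{4n+3}2^{-n^2}.
\]
Both bounds tend to $0$ as $n \to \infty$. By induction on $m$,
\begin{equation} \label{powers}
  \lim_{n \to \infty} \big\| [w_{n,m}] - X^m \big\| = 0 \qquad (m \geq 1).
\end{equation}

Now use the equivalent invariant norm $|||\xi||| := \sup_g |\pi(g)\xi|$. It is
uniformly convex, since the parallelogram law yields
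\[
  |||\xi+\eta|||^2 + \kappa^{-2}|||\xi-\eta|||^2
  \leq 2|||\xi|||^2 + 2|||\eta|||^2 .
\]
Both $P$ and $X$ are contractions for it. Let $\xi$ be $\Gamma$-invariant. By (c),
each $w_{n,m}$ moves $\xi$ by at most $2|||\pi(x)\xi - \xi|||$. Hence, by
(\ref{powers}),
\[
  |||X^m\xi - \xi||| \leq 2|||\pi(x)\xi - \xi||| \qquad (m \geq 1).
\]
By the mean ergodic theorem, the Ces\`aro means of $X^m\xi$ converge to a vector
$\eta$ with $X\eta = \eta$ and $|||\eta - \xi||| \leq 2|||\pi(x)\xi - \xi|||$. This
vector is $\Gamma$-invariant, and $P(\eta + \pi(x)\eta) = 2\eta$. Thus
$|||\eta + \pi(x)\eta||| = 2|||\eta|||$, and uniform convexity forces
$\pi(x)\eta = \eta$. So $\eta$ is $G$-invariant.

Finally, suppose that $\pi$ has almost invariant vectors. Given $\epsilon > 0$,
choose $\nu$ with $\|M_{A_\nu} - P\| \leq \epsilon$. Then choose a unit vector
$\zeta$ that is moved by at most $\epsilon$ by each element of
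$A_\nu \cup \{x\}$. The vector $\xi := P\zeta$ satisfies
$|\xi - \zeta| \leq 2\epsilon$. If $\epsilon$ is small enough, it follows that
$2|||\pi(x)\xi - \xi||| < |||\xi|||$, and the invariant vector $\eta$ is non-zero.
\end{proof}

\begin{remarks}
\item By \cite[Theorem 1.1]{Ver}, the mean is weak$^\ast$ continuous on each
$B_c(G)$. So, for every $c$, the norm of $\phi_r$ in $B_c(G)$ tends to infinity as
$r \to 1$, where we take it to be infinite if $\phi_r \notin B_c(G)$. The norm in
$M_0A(G)$ stays bounded.
\item Our presentation is infinite, and the proof uses the relations (b) for
arbitrarily large $n$. We do not know whether a finitely presented group can have
property $\Tub$ without having property $\Tst$.
\end{remarks}

\begin{thebibliography}{G--H--S--S--V}
\begin{small}

\bibitem[A--R]{AR} \textsc{N.\ Alon} and \textsc{Y.\ Roichman}, Random Cayley
graphs and expanders. \textit{Random Structures Algorithms} \textbf{5} (1994),
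271--284.

\bibitem[B--F--G--M]{BFGM} \textsc{U.\ Bader}, \textsc{A.\ Furman},
\textsc{T.\ Gelander}, and \textsc{N.\ Monod}, Property (T) and rigidity for
actions on Banach spaces. \textit{Acta Math.}\ \textbf{198} (2007), 57--105.

\bibitem[Bau]{Bau} \textsc{G.\ Baumslag}, On generalised free products.
\textit{Math.\ Z.}\ \textbf{78} (1962), 423--438.

\bibitem[B--P]{BP} \textsc{M.\ Bo\.zejko} and \textsc{M.\ A.\ Picardello}, Weakly
amenable groups and amalgamated products. \textit{Proc.\ Amer.\ Math.\ Soc.}\
\textbf{117} (1993), 1039--1046.

\bibitem[D--V]{DV} \textsc{G.\ Dumas} and \textsc{I.\ Vergara}, Relative property
(T) for uniformly bounded representations. ArXiv: \texttt{2609.00417}.

\bibitem[G--H--S--S--V]{GHSSV} \textsc{A.\ Gamburd}, \textsc{S.\ Hoory},
\textsc{M.\ Shahshahani}, \textsc{A.\ Shalev}, and \textsc{B.\ Vir\'ag}, On the
girth of random Cayley graphs. \textit{Random Structures Algorithms} \textbf{35}
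(2009), 100--117.

\bibitem[Gro]{Gro} \textsc{M.\ Gromov}, Random walk in random groups.
\textit{Geom.\ Funct.\ Anal.}\ \textbf{13} (2003), 73--146.

\bibitem[H--K--L]{HKL} \textsc{U.\ Haagerup}, \textsc{S.\ Knudby}, and
\textsc{T.\ de Laat}, A complete characterization of connected Lie groups with the
Approximation Property. \textit{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.}\ (4)
\textbf{49} (2016), 927--946.

\bibitem[J--\'S]{JS} \textsc{T.\ Januszkiewicz} and \textsc{J.\ \'Swi\k{a}tkowski},
Simplicial nonpositive curvature. \textit{Publ.\ Math.\ Inst.\ Hautes \'Etudes
Sci.}\ \textbf{104} (2006), 1--85.

\bibitem[L--S]{LS} \textsc{T.\ de Laat} and \textsc{M.\ de la Salle}, Banach space
actions and $L^2$-spectral gap. \textit{Anal.\ PDE} \textbf{14} (2021), 45--76.

\bibitem[M--O]{MO} \textsc{A.\ Minasyan} and \textsc{D.\ Osin}, Acylindrically
hyperbolic groups with exotic properties. \textit{J.\ Algebra} \textbf{522} (2019),
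218--235.

\bibitem[Oza]{Oza} \textsc{N.\ Ozawa}, Weak amenability of hyperbolic groups.
\textit{Groups Geom.\ Dyn.}\ \textbf{2} (2008), 271--280.

\bibitem[Pis]{Pis} \textsc{G.\ Pisier}, Are unitarizable groups amenable? In:
\textit{Infinite Groups: Geometric, Combinatorial and Dynamical Aspects},
pp.\ 323--362. Progress in Mathematics \textbf{248}, Birkh\"auser, 2005.

\bibitem[Tro]{Tro} \textsc{J.\ A.\ Tropp}, User-friendly tail bounds for sums of
random matrices. \textit{Found.\ Comput.\ Math.}\ \textbf{12} (2012), 389--434.

\bibitem[Ver]{Ver} \textsc{I.\ Vergara}, Property (T) for uniformly bounded
representations and weak$^\ast$-continuity of invariant means. Available on arXiv.

\bibitem[\.Zuk]{Zuk} \textsc{A.\ \.Zuk}, Property (T) and Kazhdan constants for
discrete groups. \textit{Geom.\ Funct.\ Anal.}\ \textbf{13} (2003), 643--670.

\end{small}
\end{thebibliography}
\end{document}
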